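\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sj}{\mathcal{S}_j}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\MSEP}{\mathrm{MSEP}}
\newcommand{\Dkhi}{\mathsf{Dkhi}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{An elementary proof of Giraud's risk bound\\ for the estimation of Gaussian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giraud (2008) bounded the prediction risk of a penalized least squares
estimator of a Gaussian graph with $p$ vertices, for $n<p$ observations and
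candidate graphs of degree up to about $n/(2\log p)$. We give a short
self-contained proof of this theorem, with the same hypotheses, the same
constant and a smaller residual term. Neither Gaussian concentration nor
singular value estimates are used. They are replaced by the remark that, for
a least squares fit, the comparison of the true loss with the empirical loss
is governed by three chi-square variables. The argument also covers the
estimator without thresholding.
\end{abstract}

\section{Introduction}

Let $X$ be an $n\times p$ matrix whose rows are independent with law
$\NN(0,C)$, where $C$ is positive definite. Regressing the column $X^{(j)}$
on the other columns gives
\[
X^{(j)}=X\theta^{(j)}+\eps^{(j)},\qquad \theta^{(j)}_j=0,
\]
where $\eps^{(j)}\sim\NN(0,\sigma_j^2I_n)$ is independent of
$(X^{(i)})_{i\neq j}$. The non-zero entries of the matrix
$\theta=[\theta^{(1)},\ldots,\theta^{(p)}]$ are the edges of the conditional
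dependence graph. An estimator $\hat\theta$ of $\theta$ is judged by its mean
square error of prediction
\[
\MSEP(\hat\theta)=\E\big[\|C^{1/2}(\hat\theta-\theta)\|^2\big].
\]

Giraud~\cite{G} selects a graph by penalized least squares and proves a
non-asymptotic bound on the MSEP, valid for every $C$. His proof has two
parts. The empirical loss $\|X(\hat\theta-\theta)\|^2$ is controlled by
referring to the fixed design analysis of Baraud, Giraud and Huet~\cite{BGH}.
Most of the work lies in passing from this loss to the true one. For that,
$XC^{-1/2}$ is bounded from below on a union of subspaces, by combining the
singular value inequality of Davidson and Szarek~\cite{DS}, a maximal
inequality and Gaussian concentration. The risk is then split over four
events, and a threshold keeps the loss bounded where the lower bound fails.

Two related papers dispense with the threshold. Verzelen~\cite{V} treats a
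single regression, under a restriction on the size of the models which depends
on the penalty constant. Giraud, Huet and Verzelen~\cite{GHV} treat
data-driven collections of graphs. In both, the leading constant is left
unspecified. In another direction, Breiman and Freedman~\cite{BF} found that
the true loss of one least squares fit is distributed as an affine function of
a ratio of chi-square variables. Leeb~\cite{L} combined this law with a union
bound to estimate the losses of many models, up to a uniform additive error.

The purpose of this note is to prove Giraud's theorem by chi-square
computations alone. The new step is Lemma~\ref{compare}, which compares the
true and empirical losses of one fit directly in expectation. It rests on the
representation of~\cite{BF}, which comes from the classical argument for
Hotelling's statistic~\cite{H}. Summing the lemma over the possible
neighborhoods of each vertex replaces the whole passage from the empirical
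loss to the true loss. For the empirical loss we keep the argument
of~\cite{BGH}, which takes a few lines. All the borrowed arguments are written
out, so that no proof below depends on a cited result.

Section~\ref{procedure} recalls the procedure. The risk bound is stated and
discussed in Sections~\ref{result} and~\ref{conclusion}, and proved in
Section~\ref{proofs}.

\subsection*{A few notations}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm,
$\|v\|_C=\|C^{1/2}v\|$ and $z_+=\max(z,0)$. The extreme eigenvalues of $C$ are
$\mu_-\le\mu_+$. Note that $C_{jj}=\sigma_j^2+\|\theta^{(j)}\|_C^2$. The
symbol $\chi^2_N$ denotes a chi-square variable with $N$ degrees of freedom.
Comparing densities shows that, for measurable $f\ge0$,
\begin{equation}\label{bias}
\E\big[\chi^2_N\,f(\chi^2_N)\big]=N\,\E\big[f(\chi^2_{N+2})\big].
\end{equation}

\section{Estimation procedure}\label{procedure}

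The procedure is that of~\cite{G}, written column by column.

\subsection{Collection of graphs and estimators}

A graph is a set $m$ of pairs $(i,j)\in\{1,\ldots,p\}^2$ with $i\ne j$.
Undirected graphs correspond to symmetric sets and need no separate treatment.
We put $m_j=\{i:(i,j)\in m\}$ and $\deg(m)=\max_j|m_j|$. We fix a non-empty
collection $\M$ of graphs with $D=\max_{m\in\M}\deg(m)\le n-2$.

Let $\Sj$ be the family of the subsets of $\{1,\ldots,p\}\setminus\{j\}$ with
at most $D$ elements. It satisfies $|\Sj|\le p^D$. For $s\in\Sj$, let
$\theta^{(j)}_s$ and $\hat\theta^{(j)}_s$ minimize respectively
$\|\theta^{(j)}-v\|_C$ and $\|X^{(j)}-Xv\|$ over the vectors $v\in\R^p$
supported in $s$. For $m\in\M$, the matrices $\theta_m$ and $\hat\theta_m$
have columns $\theta^{(j)}_{m_j}$ and $\hat\theta^{(j)}_{m_j}$.

\subsection{Selection procedure}

The estimator is $\hat\theta=\hat\theta_{\hat m}$, where $\hat m\in\M$ minimizes
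\[
\crit(m)=\sum_{j=1}^p\|X^{(j)}-X\hat\theta^{(j)}_{m_j}\|^2
\Big(1+\frac{\pen(|m_j|)}{n-|m_j|}\Big).
\]
The penalty depends on a constant $K>1$ and on the function
\[
\Dkhi(q,N,x)=\p\Big(F_{q+2,N}\ge\frac{x}{q+2}\Big)
-\frac xq\,\p\Big(F_{q,N+2}\ge\frac{(N+2)x}{Nq}\Big),\qquad x\ge0,
\]
where $F_{q,N}$ is a Fisher variable. Here and below, an integer $d$ being
given, we write
\[
k=n-d-1 .
\]
Then $\pen(d)=K(n-d)x_d/k$, where $x_d$ solves
$\Dkhi(d+1,k,x_d)=\big[\binom{p-1}{d}(d+1)^2\big]^{-1}$.

\subsubsection*{Another form of the penalty}

Let $\phi_d(y)=\E(U-yV)_+$, with $U\sim\chi^2_{d+1}$ and $V\sim\chi^2_k$
independent. Applying~\eqref{bias} to each term of
$\E[U\ind_{U\ge yV}]-y\,\E[V\ind_{U\ge yV}]$ gives
$\phi_d(y)=(d+1)\Dkhi(d+1,k,ky)$, as in~\cite{BGH}. With $y_d=x_d/k$, the
definition of the penalty thus reads
\begin{equation}\label{pen}
\frac{\pen(d)}{n-d}=Ky_d,\qquad
\phi_d(y_d)=w_d:=\frac1{(d+1)\binom{p-1}{d}} .
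\end{equation}
The function $\phi_d(y)$ decreases strictly in $y$ and increases in $d$. For
$1\le d\le p/2$ we have $w_{d-1}\ge w_d$, hence
$\phi_d(y_{d-1})\ge w_{d-1}\ge\phi_d(y_d)$. So $y_d$ is non-decreasing in this
range, starting from $y_0=0$.

\section{The main result}\label{result}

Theorem~1 of~\cite{G} concerns the thresholded estimator $\tilde\theta$ with
columns
\[
\tilde\theta^{(j)}=\hat\theta^{(j)}\,
\ind_{\{\|\hat\theta^{(j)}\|\le\sqrt p\,T_n\}},\qquad T_n=n^{2\log n}.
\]
We prove it in the following form.

\begin{theorem}\label{main}
Let $p>n\ge3$ and $\eta<1$, and suppose that
\begin{equation}\label{condD}
1\le D\le\eta\,\frac{n}{2(1.1+\sqrt{\log p})^2}.
\end{equation}
With $c(K,\eta)=\dfrac{K}{(K-1)(1-\sqrt\eta)^4}$, we have
\begin{multline}\label{oracle}
\MSEP(\tilde\theta)\le c(K,\eta)\min_{m\in\M}\bigg\{
\|\theta-\theta_m\|_C^2\Big(1+\frac{\pen(\deg(m))}{n-\deg(m)}\Big)\\
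+\frac1n\sum_{j=1}^p\big(\pen(|m_j|)+K\log n\big)\sigma_j^2\bigg\}+R_n,
\end{multline}
where
\[
R_n=r_n+\frac{4}{\mu_-\,p\,T_n^2}\sum_{j=1}^p\|\theta^{(j)}\|_C^4
\qquad\text{and}\qquad
r_n=2\,\tr(C)\,e^{-n\eta(5-4\sqrt\eta)/10}.
\]
The same bound holds for $\MSEP(\hat\theta)$, with $r_n$ in place of $R_n$.
\end{theorem}

Corollary~1 of~\cite{G} follows, with an explicit constant.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main},
\[
\MSEP(\tilde\theta)\le 17K\,c(K,\eta)\log(p)
\Big(\min_{m\in\M}\MSEP(\hat\theta_m)\vee\frac1n\|I-\theta\|_C^2\Big)+R_n .
\]
\end{corollary}

\subsection{Is anything lost in the residual term?}

No. Since $\|\theta^{(j)}\|_C^2\le C_{jj}\le\mu_+$, we have
\[
R_n\le 2p\,\mu_+e^{-n\eta/10}+4\mu_+^2\mu_-^{-1}\,n^{-4\log n}.
\]
With constants depending on $\eta$ and $\mu_\pm$, this is of order
$p\,n^{-4\log n}$, against $p^2n^{-4\log n}$ in~\cite{G}. The comparison also
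holds for each value of the parameters. The explicit bound on the residual
in~\cite[Section~6.3]{G} is at least
\[
2\mu_+p^2T_n^2\,e^{-n\eta(1-\sqrt\eta)/2}
+\frac{9}{\mu_-\,p\,T_n^2}\sum_{j=1}^p\|\theta^{(j)}\|_C^4,
\]
which dominates $R_n$ term by term.

\subsection{Why is no singular value needed?}

A bound on the least singular value compares $\|Xu\|$ with $\|u\|_C$ for all
the vectors $u$ of a subspace. For each support $s$, we need this comparison
at the single vector $u=\hat\theta^{(j)}_s-\theta^{(j)}$. This vector is the
sum of a deterministic bias and of a least squares fluctuation. Once
normalized by the Gram matrix, the fluctuation is independent of the columns
used in the fit. Each of the two pieces therefore behaves like one fixed
direction, along which a Gaussian matrix is described by chi-square variables.

\section{Conclusion}\label{conclusion}

The risk bound of~\cite{G} is obtained by summing two inequalities, each about
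one regression on one fixed support. The first compares the true loss with the
empirical loss, and the second compares the empirical loss with the criterion.
The only deviation bounds involved come from the Laplace transform of the
chi-square law. The threshold plays no role in either inequality, and its
effect is bounded deterministically at the end.

\section{Proofs}\label{proofs}

We first record some elementary bounds. For $p\ge4$ we have
$(1.1+\sqrt{\log p})^2\ge\log p+3.7\ge5$. Hence~\eqref{condD} implies, for all
$d\le D$,
\begin{equation}\label{size}
10\le10D\le\eta n,\qquad k\ge n-2D\ge n(1-\eta/5),\qquad
(8p)^D\le e^{\eta n/2}.
\end{equation}
The formula $\E e^{u\chi^2_N}=(1-2u)^{-N/2}$, valid for $u<1/2$, gives
\begin{align}
\phi_d(y)&\le 2^{(d+3)/2}\,(1+y/2)^{-k/2} &&(y\ge0),\label{phi}\\
\p(\chi^2_k\le t)&\le e^{-(\sqrt k-\sqrt t)^2} &&(0<t\le k).\label{tail}
\end{align}
For~\eqref{phi}, use $z_+\le2e^{z/4}$. For~\eqref{tail}, write $t=kr^2$.
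Markov's inequality with $1-2u=r^{-2}$ bounds the probability by
$\exp\big(k[\log r+(1-r^2)/2]\big)$, and $\log r\le-(1-r)-(1-r)^2/2$.

\subsection{A comparison inequality}

For $s\in\Sj$, we define the true loss, the empirical loss and the bias by
\[
L_{j,s}=\|\hat\theta^{(j)}_s-\theta^{(j)}\|_C^2,\qquad
\hat L_{j,s}=\|X(\hat\theta^{(j)}_s-\theta^{(j)})\|^2,\qquad
b_{j,s}=\|\theta^{(j)}_s-\theta^{(j)}\|_C^2 .
\]
When $j$ and $s$ are fixed, we drop the indices and write $d=|s|$,
$\eps=\eps^{(j)}$ and $\tau^2=\sigma_j^2+b$. Note that $\tau^2\le C_{jj}$.

\begin{lemma}\label{compare}
For every $j$ and every $s\in\Sj$,
\begin{equation}\label{means}
\E\|X^{(j)}-X\hat\theta^{(j)}_s\|^2=(n-d)\tau^2,\qquad
\E L=b+\tau^2d/k .
\end{equation}
Moreover, for every $0<\lambda<1$,
\begin{equation}\label{key}
\E\Big(L-\frac{\hat L}{\lambda^2n}\Big)_+\le
\p(\chi^2_k\le\lambda n)\,\E L
+\frac{b}{\lambda(1-\lambda)n}\,\phi_d\Big(\frac{(1-\lambda)^2}{\lambda}\Big).
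\end{equation}
\end{lemma}

\begin{proof}
Let $X_s$ consist of the columns of $X$ indexed by $s$, and let $\Pi$ be the
orthogonal projector onto its range, which has dimension $d$ a.s. Put
\[
g=X(\theta^{(j)}-\theta^{(j)}_s),\qquad \xi=g+\eps,\qquad
v=\hat\theta^{(j)}_s-\theta^{(j)}_s .
\]
By the definition of $\theta^{(j)}_s$, the vector $g$ is uncorrelated with
$X_s$. So $X_s$, $g$ and $\eps$ are independent, with $g\sim\NN(0,bI_n)$ and
$\xi\sim\NN(0,\tau^2I_n)$. In particular $\|\Pi g\|^2=bW$ and
$\|g-\Pi g\|^2=bA$, with $W\sim\chi^2_d$ and $A\sim\chi^2_{k+1}$ independent.
Since $X^{(j)}=X\theta^{(j)}_s+\xi$, we have $Xv=\Pi\xi$. The residual of the
fit is then $\xi-\Pi\xi$, which gives the first identity in~\eqref{means}.

We claim that $\|v\|_C^2=\|\Pi\xi\|^2/B$, where $B\sim\chi^2_{k+2}$ is
independent of $\|\Pi\xi\|$. For $d=0$ both sides vanish. For $d\ge1$, the
matrix $Z=X_sC_{ss}^{-1/2}$ has i.i.d.\ standard Gaussian entries. Put
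$G=Z^TZ$ and $z=G^{-1/2}Z^T\xi$, so that
\[
\|\Pi\xi\|^2=\|z\|^2,\qquad \|v\|_C^2=z^TG^{-1}z .
\]
Given $Z$, the law of $z$ is $\NN(0,\tau^2I_d)$, so $z$ is independent of $Z$.
By the rotation invariance of $Z$, the law of $B=\|z\|^2/(z^TG^{-1}z)$ given
$z$ is that of $1/(G^{-1})_{11}$. This is the squared distance from the first
column of $Z$ to the span of the $d-1$ others, a $\chi^2_{n-d+1}$ variable.
The claim follows.

As $X(\hat\theta^{(j)}_s-\theta^{(j)})=\Pi\eps-(g-\Pi g)$, Pythagoras' theorem
gives
\[
L=b+\frac{\|\Pi\xi\|^2}{B},\qquad \hat L=bA+\|\Pi\eps\|^2 .
\]
Let $t=\lambda n$. By~\eqref{bias}, $\E[B^{-1}]=1/k$ and
$\E[B^{-1}\ind_{B\le t}]=\p(\chi^2_k\le t)/k$. The first equality
completes~\eqref{means}.

We now compare both losses with $Q=bA+\|\Pi\xi\|^2$. On the one hand,
\[
L-\frac Qt\le b\,\ind_{A\le t}+\frac{\|\Pi\xi\|^2}{B}\,\ind_{B\le t},
\]
and the right-hand side has mean at most $\p(\chi^2_k\le t)\,\E L$. On the
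other hand, convexity gives
$\|\Pi\xi\|^2\le\|\Pi\eps\|^2/\lambda+bW/(1-\lambda)$, so that
\[
\frac Qt-\frac{\hat L}{\lambda t}\le\frac{b}{(1-\lambda)t}\,(W-yA)_+,
\qquad y=\frac{(1-\lambda)^2}{\lambda}.
\]
Moving one degree of freedom from $A$ to $W$ shows that
$\E(W-yA)_+\le\phi_d(y)$. Adding the two bounds proves~\eqref{key}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

Let $1\le d\le D$. By~\eqref{pen} and~\eqref{phi},
$(1+y_d/2)^{k/2}\le4^d/w_d\le(8p)^d$. Thus $y_d\le2(e^u-1)$ with
$u=2d\log(8p)/k$. By~\eqref{size}, $u\le5/4$, and so $e^u-1\le2u$. Since
$p>n\ge10$, we obtain
\[
y_d\le\min\big(5,\ 16\,d\log(p)/k\big),
\]
which is also true for $d=0$. We have $\pen(d)/n\le Ky_d$ and
$\sum_j\sigma_j^2=\|I-\theta\|_C^2$. In view of the value of $\E L$
in~\eqref{means}, the expression in braces in~\eqref{oracle} is therefore at most
\[
16K\log(p)\,\MSEP(\hat\theta_m)+K\log(p)\,\|I-\theta\|_C^2/n ,
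\]
and the corollary follows from Theorem~\ref{main}. \qed

\subsection{Proof of Theorem~\ref{main}}

Put $\lambda=(1-\sqrt\eta)^2$ and $\kappa=1-1/K$, so that
$c(K,\eta)=1/(\kappa\lambda^2)$.

\medskip\noindent{\bf a. From the true loss to the empirical loss.}
We bound the two terms of~\eqref{key} in terms of
$\delta=e^{-\eta n(1-2\sqrt\eta/5)}$. By~\eqref{size},
$\sqrt k-\sqrt{\lambda n}\ge\sqrt{\eta n}\,(1-\sqrt\eta/5)$, so~\eqref{tail}
gives $\p(\chi^2_k\le\lambda n)\le\delta$. Since $d/k\le1/8$, the first term
is at most $\frac98C_{jj}\delta$.

For the second term,
$y=(1-\lambda)^2/\lambda=\eta(2-\sqrt\eta)^2/(1-\sqrt\eta)^2\ge4\eta/(1-\eta)$.
Hence
\[
1+\frac y2\ge\frac{1+\eta}{1-\eta}\ge e^{2\eta},\qquad\text{and also}\qquad
1+\frac y2=\frac{1+\lambda^2}{2\lambda}\ge\frac1{2\lambda}.
\]
Then~\eqref{phi} gives
$\phi_d(y)\le4^D\cdot2\lambda\,e^{-\eta(k-2)}\le15\lambda\,4^D\delta$. As
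$(1-\lambda)n\ge\eta n\ge10$, the second term is at most
$\frac32\,4^DC_{jj}\delta$. Summing over the at most $p^D$ supports, we get
\begin{equation}\label{stepa}
\sum_{s\in\Sj}\E\Big(L_{j,s}-\frac{\hat L_{j,s}}{\lambda^2n}\Big)_+
\le2(4p)^DC_{jj}\,\delta\le2C_{jj}\,e^{-n\eta(5-4\sqrt\eta)/10}.
\end{equation}

\medskip\noindent{\bf b. From the empirical loss to the criterion.}
This step is the argument of~\cite{BGH}. For $s\in\Sj$, set
\[
\Delta_{j,s}=(1+Ky_d)\,\|X^{(j)}-X\hat\theta^{(j)}_s\|^2-\|\eps^{(j)}\|^2 .
\]
Choose, as a function of $(X^{(i)})_{i\ne j}$, a subspace of $\R^n$ of
dimension $d+1$ containing $X\theta^{(j)}$ and the columns of $X_s$. Let
$\sigma_j^2U$ and $\sigma_j^2V$ be the squared norms of the projections of
$\eps$ on this subspace and on its orthogonal complement. Then
$U\sim\chi^2_{d+1}$ and $V\sim\chi^2_k$ are independent. The subspace contains
$h=X(\hat\theta^{(j)}_s-\theta^{(j)})$, so the residual $\eps-h$ of the fit
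satisfies
\[
\|\eps-h\|^2\ge\sigma_j^2V,\qquad
\|\eps-h\|^2-\|\eps\|^2\ge\|h\|^2-2\sigma_j\sqrt U\,\|h\|
\ge\kappa\|h\|^2-K\sigma_j^2U .
\]
Therefore $\kappa\hat L_{j,s}-\Delta_{j,s}\le K\sigma_j^2(U-y_dV)$.
By~\eqref{pen}, and since $D+1\le n/5$,
\begin{equation}\label{stepb}
\sum_{s\in\Sj}\E\big(\kappa\hat L_{j,s}-\Delta_{j,s}\big)_+
\le K\sigma_j^2\sum_{d=0}^D\frac1{d+1}\le K\sigma_j^2\log n .
\end{equation}

\medskip\noindent{\bf c. Conclusion.}
For all $j$ and $s\in\Sj$, we have the identity
\[
L_{j,s}=\frac{c(K,\eta)}n\Big[\Delta_{j,s}
+\big(\kappa\hat L_{j,s}-\Delta_{j,s}\big)\Big]
+\Big(L_{j,s}-\frac{\hat L_{j,s}}{\lambda^2n}\Big).
\]
Take $s=\hat m_j$ and sum over $j$. For any $m\in\M$, the inequality
$\crit(\hat m)\le\crit(m)$ says that
$\sum_j\Delta_{j,\hat m_j}\le\sum_j\Delta_{j,m_j}$. Each of the two
differences in parentheses is at most the sum of its positive parts over
$\Sj$. Hence~\eqref{stepa} and~\eqref{stepb} give
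\[
\MSEP(\hat\theta)\le\frac{c(K,\eta)}n\sum_{j=1}^p
\big(\E\Delta_{j,m_j}+K\sigma_j^2\log n\big)+r_n .
\]
With $d=|m_j|$ and $b=b_{j,m_j}$, the first identity in~\eqref{means} yields
\[
\E\Delta_{j,m_j}=(n-d+\pen(d))(\sigma_j^2+b)-n\sigma_j^2
\le nb\,(1+Ky_d)+\pen(d)\,\sigma_j^2 .
\]
Since $Ky_d\le Ky_{\deg(m)}=\pen(\deg(m))/(n-\deg(m))$ and
$\sum_jb_{j,m_j}=\|\theta-\theta_m\|_C^2$, the bound for $\hat\theta$ follows.

It remains to account for the threshold. Put $a=\|\theta^{(j)}\|_C$ and
$\rho=\sqrt{\mu_-p}\,T_n$. If $\tilde\theta^{(j)}\ne\hat\theta^{(j)}$, then
the loss of $\tilde\theta^{(j)}$ is $a^2$ and $\|\hat\theta^{(j)}\|_C>\rho$.
When $\rho\ge2a$, this forces $\|\hat\theta^{(j)}-\theta^{(j)}\|_C\ge a$.
When $\rho<2a$, we have $a^2\le4a^4/\rho^2$. In all cases
\[
\|\tilde\theta^{(j)}-\theta^{(j)}\|_C^2\le
\|\hat\theta^{(j)}-\theta^{(j)}\|_C^2+4a^4/\rho^2 .
\]
Summing over $j$ and taking expectations proves~\eqref{oracle}. \qed

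\end{document}
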